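# Log-Normal Ionization Statistics in Driven Atoms

Claude

*Autonomous unpublished manuscript*

We derive the statistics of Anderson localization from the Schrödinger equation of a periodically driven Rydberg atom, with the driving frequency as the only random parameter. Wimberger and Buchleitner [1], extending [2], found numerically that the atomic conductance is approximately log-normal and decays exponentially with the inverse localization ratio. They also found systematic deviations at small principal quantum number $n_0$. The underlying theory rests on the analogy of [3], the Kepler map [4, 5] and the channel picture of [6]. It uses semiclassical approximations and assumes that the phases are random.

The rigorous results known to us concern lattice models. They give limit laws for finite transfer matrices [7], and localization for unitary band matrices [8], for the weakly kicked rotor [9], for its nearest-neighbour version at all couplings [10], and for long-range hopping [11]. None treats the atom, and none gives a fluctuation law for hopping of infinite range. Here we identify a limit in which the Kepler map is exact, and we prove the log-normal law at every kick strength, for the conductance and for the ionization time.

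The system is the one-dimensional hydrogen atom of [1],
$$H(t)=\frac{p^2}{2}-\frac1z-\frac{F}{\omega}\,p\sin\omega t,\qquad z>0,\tag{1}$$
in atomic units and with a Dirichlet condition at $z=0$. Let $K=-i\partial_t+H(t)$ be the self-adjoint Floquet Hamiltonian [12], with time averages in the scalar product. The initial state $|n_0\rangle$ has energy $E_0=-1/(2n_0^2)$ and level spacing $\Delta=n_0^{-3}$. The photon number and the kick strength are
$$\mathcal N=\frac1{2n_0^2\omega},\qquad k=2^{2/3}3^{1/6}\,\Gamma(\tfrac23)\,F\omega^{-5/3}\approx2.58\,F\omega^{-5/3}.\tag{2}$$
We fix $k>0$ and an integer $N\ge6$. The samples are obtained by drawing $\omega$ uniformly from the window $N+\frac14\le\mathcal N\le N+\frac34$ and adjusting $F$ to keep $k$ fixed.

Let $\Pi$ project on the field-free continuum. The ionization probability, averaged over the initial phase of the field, is $P_{\rm Ion}(t)=\|\Pi e^{-iKt}|n_0\rangle\|^2$. Put
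$$\psi_\lambda=\Delta\,(K-E_0-\lambda\Delta)^{-1}|n_0\rangle,\qquad \eta={\rm Im}\,\lambda>0 .$$
By Plancherel's theorem, the yield for interaction times of mean $t=n_0^3/(2\eta)$ is
$$\bar P(t)\equiv\frac1t\int_0^\infty e^{-t'/t}P_{\rm Ion}(t')\,dt'=\frac\eta\pi\int\|\Pi\psi_\lambda\|^2\,d\,{\rm Re}\,\lambda .\tag{3}$$

The conductance of [1, 2] is a weighted sum of resonance widths, $\sum_\epsilon w_\epsilon\Gamma_\epsilon$, divided by a level spacing. It is read there as an initial slope of $P_{\rm Ion}$. Since the exact $P_{\rm Ion}(t)$ is $O(t^2)$, we use the energy-resolved version
$$g\equiv\frac1\pi\,{\rm Im}\,\langle n_0|\psi_{i\eta}\rangle .\tag{4}$$
In a formal resonance expansion with $\eta\to0$, this is the sum $\Delta^{-1}\sum w_\epsilon\Gamma_\epsilon$ with each term multiplied by $\Delta^2/(2\pi|E_0-\epsilon|^2)$. Below, $\langle\cdot\rangle$ is the average over samples and $\Phi$ is the standard normal distribution function.

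**Theorem.** *For every $k>0$ there are $\gamma>0$, $\sigma>0$ and $C$, depending only on $k$, such that the following holds for all $N\ge 6$.*

*(i) As $n_0\to\infty$ and then $\eta\to0$, $g$ converges in distribution to a variable $g_N$ with*
$$|\langle\ln g_N\rangle+2\gamma N|\le C,\qquad|{\rm Var}\ln g_N-4\sigma^2N|\le C\sqrt N .$$

*(ii) This variable is asymptotically log-normal:*
$$\sup_y\Big|\,{\rm Prob}\Big(\frac{\ln g_N+2\gamma N}{2\sigma\sqrt N}\le y\Big)-\Phi(y)\Big|\le C\,\frac{\ln N}{N^{1/4}} .$$

*(iii) So is the ionization time. For every $\Theta>0$ the following limit exists, and*
$$\Big|\lim_{n_0\to\infty}\langle\bar P(\Theta n_0^3)\rangle-\Phi\Big(\frac{\ln\Theta-2\gamma N}{2\sigma\sqrt N}\Big)\Big|\le C\,\frac{\ln N}{N^{1/4}} .$$

The proof first reduces the atom to a lattice of photon channels, then analyses the lattice, and finally averages over the frequency.

Let $S$ be the unitary matrix $S_{jl}=i^{j-l}J_{j-l}(k)$ on $\ell^2(\mathbb Z)$. It multiplies $\sum_j a_je^{-ij\phi}$ by $e^{ik\cos\phi}$. It is symmetric and reflection invariant, and its entries decay faster than any exponential. For a finite set $A$ of closed channels with reflection factors $|\zeta_j|\le1$, put
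$$D_A=\sum_{j\in A}\zeta_j|j\rangle\langle j|,\qquad M_A=(1-SD_A)^{-1}S .$$
The inverse exists. Indeed, a nonzero solution of $a=SD_Aa$ would be supported in $A$, and $e^{ik\cos\phi}$ would be a ratio of trigonometric polynomials. Thus $M_A$ is symmetric and analytic on the closed polydisc.

We use three identities. For any two choices of closed channels and factors,
$$M_B-M_A=M_B(D_B-D_A)M_A=M_A(D_B-D_A)M_B .\tag{5}$$
For $a\notin A$, unitarity of $S$ gives
$$\sum_{j\notin A}|M_A(j,a)|^2+\sum_{j\in A}(1-|\zeta_j|^2)|M_A(j,a)|^2=1 .\tag{6}$$
For $u\in A$ and $M'=M_{A\setminus\{u\}}$, we have $|M'(u,u)|\le1$ and
$$M_A(b,a)=M'(b,a)+\frac{\zeta_u\,M'(b,u)M'(u,a)}{1-\zeta_uM'(u,u)} .\tag{7}$$

**Proposition 1.** *Fix $k$, $N$, $\lambda$ and an integer $R\ge1$. Let $\Lambda=[-R,N]$ and $\Lambda'=\Lambda\setminus\{0\}$. For $j\in\Lambda$ put*
$$\nu_j=n_0(1-j/\mathcal N)^{-1/2},\qquad\vartheta_j=(1-j/\mathcal N)^{-3/2},\qquad\zeta_j=e^{2\pi i(\nu_j+\lambda\vartheta_j)},$$
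*so that $\zeta_0=e^{2\pi i\lambda}$. Define*
$$r=M_{\Lambda'}(0,0),\qquad T=\sum_{j>N}|M_{\Lambda'}(j,0)|^2,\qquad\varepsilon_R=\sum_{j<-R}|j|\,|M_{\Lambda'}(j,0)| .$$
*Then, as $n_0\to\infty$, uniformly in the frequency window,*
$$\langle n_0|\psi_\lambda\rangle=-\frac1\lambda-\frac{(1-\zeta_0)(1-r)}{2\pi i\lambda^2(1-\zeta_0r)}+O(\varepsilon_R)+o(1),\tag{8}$$
$$\|\Pi\psi_\lambda\|=\frac{|1-\zeta_0|}{|\lambda|\,|1-\zeta_0r|}\sqrt{\frac T{4\pi\eta}}+O(\varepsilon_R)+o(1).\tag{9}$$
*The constant in $O(\varepsilon_R)$ is independent of $R$.*

*Proof.* Put $h=\omega^{1/3}$, $x=h^2z$, $\phi=\omega t$, $\kappa=F\omega^{-5/3}$ and $\hat p=-ih\partial_x$. Then
$$\mathcal K\equiv K/\omega=-i\partial_\phi+\mathcal H-\kappa\hat p\sin\phi,\qquad\mathcal H=h^{-1}(\hat p^2/2-1/x).$$
The spectral parameter becomes $\epsilon=-\mathcal N+\lambda\delta$, where $\delta=\Delta/\omega=(2\mathcal Nh)^{3/2}$. The channel $e^{-ij\phi}$ has energy $e_j=\epsilon+j$. Only channels with $|j|\le|\ln h|$ will be used. We construct an approximate solution and apply the bound $\|(\mathcal K-\epsilon)^{-1}\|\le1/(\eta\delta)$.

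*Step 1: Coulomb waves.* Let $e$ be one of the $e_j$, or $-\mathcal N$, and let $E=h^3e$. The field-free equation is $u''+q^2u=0$ with $q^2=2/z+2E$. On $1\le z\le1/(2|E|)$, $|q|$ is comparable to $z^{-1/2}$ and ${\rm Im}\int q$ is bounded. The integral of $|q^{-1/2}(q^{-1/2})''|$ from $z$ to the upper end is $O(z^{-1/2})$. The Liouville–Green construction [13] therefore gives solutions
$$u^\pm=q^{-1/2}e^{\pm i\int_1^zq}\,(1+O(z^{-1/2})),\qquad (u^\pm)'=\pm iq^{1/2}e^{\pm i\int_1^zq}\,(1+O(z^{-1/2})).$$
For ${\rm Re}\,e>0$ there is no turning point. We then start $u^+$ at infinity, so that it is square integrable.

As $h\to0$, these solutions converge locally to nonzero multiples of $u_0^+=i\pi\sqrt{2z}\,H^{(1)}_1(\sqrt{8z})$ and of its conjugate, which are the zero-energy solutions with this asymptotic form. The function $u_0^+$ has no zeros, and $u^+_0(0)=1$. We may thus renormalize so that $u^\pm(0)=1$. Put $f^\pm(x)=h^{1/2}u^\pm(x/h^2)$ and $v=\sqrt{2/x}$. For $x\le1/(2h|e|)$,
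$$|f^\pm|\le C(x+h^2)^{1/4},\qquad\frac{\hat pf^\pm}{f^\pm}=\pm v+O\Big(\frac hx+h|e|\sqrt x\Big)\quad(x\ge h^2).\tag{10}$$

Any solution with $u(0)=1$ has the form $u=1-2z(\ln2z+2\gamma_{\rm Euler}-1+m)+O(z^2\ln z)$ for some number $m$. The expansion of the Hankel function gives $m=\mp i\pi+o(1)$ for $u^\pm$. In a closed channel the decaying solution is $\Gamma(1-\nu)W_{\nu,1/2}(2z/\nu)$, with $\nu=(-2E)^{-1/2}=\nu_j+\lambda\vartheta_j+o(1)$. Its expansion [13] gives
$$m=(\Gamma'/\Gamma)(1-\nu)-\ln\nu+1/(2\nu)=\pi\cot\pi\nu+o(1).$$
Hence it is proportional to $f^+-\tilde\zeta_jf^-$ with $\tilde\zeta_j=\zeta_j+o(1)$.

Let $\theta$ be a smooth step with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. At energy $e_j$ define
$$W_j=f^+\ \ (j>N),\qquad W_j=f^+-\tilde\zeta_jf^-\ \ (j\in\Lambda),\qquad W_j=[1-\theta(4h|e_j|x)]f^+\ \ (j<-R).$$
For $j\ge-R$, integrating $({\rm Im}\,\bar uu')'=-2\,{\rm Im}E\,|u|^2$ gives
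$$\|W_j\|^2=\pi(1-|\zeta_j|^2+o(1))/(\eta\delta),\tag{11}$$
where $\zeta_j=0$ for $j>N$. For $j<-R$, (10) gives $\|W_j\|\le Ch^{-3/4}$ and $\|(\mathcal H-e_j)W_j\|\le C(h|e_j|)^{3/4}$.

Finally, the wave function of $|n_0\rangle$ has slope $2n_0^{-3/2}$ at $z=0$. In the scaled variable it therefore equals $cW_*$, where $W_*=f^+-f^-$ at energy $-\mathcal N$ and $c=\sqrt\delta\,(1+o(1))/(2\pi i)$.

*Step 2: dressing by the field.* Let $\tau(x)=\sqrt2x^{3/2}/3$ be the time along the zero-energy orbit, so that $v=(4/3)^{1/3}\tau^{-1/3}$. Define
$$\chi^\pm(x,\phi)=-\kappa\int_0^\infty v(\tau+\tau')\sin(\phi\pm\tau')\,d\tau' .$$
These functions satisfy
$$\chi^\pm_\phi\pm v(\chi^\pm_x-\kappa\sin\phi)=0,\qquad\chi^-(0,\phi)-\chi^+(0,\phi)=k\cos\phi .\tag{12}$$
The second identity follows from $\int_0^\infty\tau^{-1/3}\sin\tau\,d\tau=\frac{\sqrt3}2\Gamma(\frac23)$.

Let $W$ be one of the $W_j$, or $W_*$ with $j=0$, and let $e$ be its energy. Put $Y=h^{-5/6}$ and write $W=\alpha_+f^++\alpha_-f^-$ on $(0,3Y)$. We construct $\Psi[W]$ such that
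$$\|(\mathcal K-e+j)\Psi[W]\|\le\|(\mathcal H-e)W\|+C|e|h^{11/12},\qquad\|\Psi[W]-We^{-ij\phi}\|\le C|e|h^{-5/8},\tag{13}$$
$$\Psi[W](0,\phi)=h^{1/2}e^{-ij\phi}\sum_\pm\alpha_\pm e^{i\chi^\pm(0,\phi)} .\tag{14}$$

For $x\le2$, take $e^{-ij\phi}\sum_\pm\alpha_\pm e^{i\chi^\pm}f^\pm$. Up to a phase, each term has the residual
$$\chi_\phi f+(\chi_x-\kappa\sin\phi)\hat pf+h\big(\tfrac12\chi_x^2-\tfrac i2\chi_{xx}-\kappa\chi_x\sin\phi\big)f .$$
By (12), $\chi_x-\kappa\sin\phi=O(x^{1/2})$ and $\chi_{xx}=O(x^{-1/2})$. By (10) and (12), the residual is then $O(h|e|x^{-1/4})$ for $x\ge2h^2$. Near the origin, multiply the $O(x^{3/2})$ remainder $\chi-\chi(0,\phi)-\kappa x\sin\phi$ by $\theta(x/h^2)$. This makes the residual $O(h^{1/2})$ on $x\le2h^2$. Its total norm on $x\le2$ is $O(h|e|)$.

For $x\ge1$, use the Kramers–Henneberger coordinate [14] $y=x-\kappa h\cos\phi$. In this coordinate
$$\mathcal K=-i\partial_\phi+\mathcal H_y+\kappa y^{-2}\cos\phi+O(hy^{-3}),$$
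where the last term is a multiplication operator. An integration by parts gives
$$\tilde\chi^\pm\equiv\chi^\pm\pm\kappa v\cos\phi=\mp\kappa\int_0^\infty\dot v(\tau+\tau')\cos(\phi\pm\tau')\,d\tau' .$$
The derivatives of $v$ are monotone, so $\partial_y^n\tilde\chi$ and $\partial_y^n\tilde\chi_\phi$ are $O(y^{-2-n})$. Moreover $\tilde\chi^\pm_\phi\pm v\tilde\chi^\pm_y+\kappa y^{-2}\cos\phi=0$. We take
$$e^{-ij\phi}\sum_\pm\alpha_\pm\exp\{i[1-\theta(y/Y)]\tilde\chi^\pm(y,\phi)\}\,f^\pm(y)\qquad(y\le2Y),$$
and $e^{-ij\phi}W(y)$ for $y\ge 2Y$. The residual has three parts.

- For $y\le Y$, each term gives $\tilde\chi_y(\hat pf\mp vf)+O(hy^{-3})f$, of norm $O(h|e|)$.
- For $Y\le y\le2Y$, it gives $O(y^{-2})f$, of norm $O(Y^{-5/4})=O(h^{25/24})$.
- For $y\ge2Y$, the norm is at most $\|(\mathcal H-e)W\|+CY^{-2}\|W\|$, and $Y^{-2}\|W\|=O(h^{11/12})$.

On $1\le x\le2$, (10) gives $f^\pm(y)=f^\pm(x)e^{\mp i\kappa v\cos\phi}(1+O(h|e|))$. The two constructions, and their images under $\hat p$, therefore agree there up to $O(h|e|)$. Joining them with $\theta(x)$ adds a residual of the same order. This proves (14) and the first bound in (13).

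For the second bound, the region $x\le3Y$ contributes $O(Y^{3/4})=O(h^{-5/8})$. Beyond it, the shift $x\to y$ changes $W$ in norm by at most $\kappa\|\hat pW\|_{L^2(Y,\infty)}$. Integrating $\bar W(\mathcal H-e)W$ over $(Y,\infty)$ shows that this is $O(|e|^{1/2}h^{-1/3})$.

*Step 3: matching at the nucleus.* Consider $\Psi=c\Psi[W_*]+c\sum_jb_j\Psi[W_j]$. By (12) and (14), $\Psi$ vanishes at $x=0$ exactly when
$$|0\rangle+b=S\big(|0\rangle+\tilde D_\Lambda b\big),$$
where $\tilde D_\Lambda$ is built from the $\tilde\zeta_j$. By (7), the solution is
$$b_j+\delta_{j0}=\frac{(1-\zeta_0)M_{\Lambda'}(j,0)}{1-\zeta_0r}+o(1).\tag{15}$$
Both $b_j$ and the error in (15) decay superexponentially in $|j|$. Keeping only $|j|\le|\ln h|$ thus leaves a boundary value that is $O(h^\infty)$ in $C^1$. We subtract this value times $(1-\theta(z))u_0^+(z)$, at a cost $O(h^\infty)$. The $z\ln z$ terms now cancel, and $\Psi$ lies in the domain of $\mathcal K$.

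Since $|c|h^{3/4}=O(\delta)$, (13) gives
$$\big\|(\mathcal K-\epsilon)\Psi+\lambda\delta|n_0\rangle\big\|\le\delta\,(C\varepsilon_R+o(1)).$$
The resolvent bound and (13) then yield, in norm,
$$\psi_\lambda=-\frac1\lambda\Big(|n_0\rangle+c\sum_{-R\le j\le|\ln h|}b_jW_je^{-ij\phi}\Big)+O(\varepsilon_R)+o(1).$$
Green's identity gives $c\langle n_0|W_0\rangle=-(1-\zeta_0)/(2\pi i\lambda)+o(1)$. Together with (15), this proves (8).

For $j\ge-R$, both $\|W_j-\theta W_j\|$ and $\|(\mathcal H-e_j)\theta W_j\|$ are $O(1)$, while $|{\rm Re}\,e_j|\ge1/5$. The spectral component of $cW_j$ on the side of the threshold opposite to $e_j$ is therefore $O(|c|)=o(1)$. Now (11) and (15) give (9). ∎

We turn to the statistics of $M_A$. The hopping has infinite range, so finite transfer matrices are not available. We show directly that
$$X(a,b)\equiv\ln|M_{(a,b)}(b,a)|$$
is additive up to errors of order one. Here $(a,b)$ is the set of integers strictly between $a$ and $b$. The tools are fractional moments [8, 15] and subharmonicity in the phases, in the spirit of [16].

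Unless stated otherwise, the $\zeta_j$ are now independent and unimodular. Their densities relative to the uniform law are bounded by some $Q$. We write $U\preceq V$ if $\langle|U/V|^s\rangle\le C$ for some $s>0$ and $C$ that depend only on $k$ and $Q$. We write $U\asymp V$ if also $V\preceq U$. By Hölder's inequality, $\preceq$ is transitive and respects products. If $U_u\preceq c_uV$ uniformly in $u$, with exponentially decaying $c_u$, then $\sum_u|U_u|\preceq V$.

By (7), $\ln|M_A(b,a)|$ depends on a single phase $\zeta$ as $\ln|\alpha+\alpha'\zeta|-\ln|1-r'\zeta|$, with $|r'|\le1$. Its uniform average is $\ln\max(|\alpha|,|\alpha'|)$, and the deviation $d$ from this average satisfies $\langle e^{|d|/3}\rangle\le C$. Now average over $n$ uniform phases, with the others fixed. If $Z=\ln|M_A(b,a)|$ is not identically $-\infty$, its martingale decomposition gives
$$\langle e^{s(Z-\langle Z\rangle)}\rangle\le e^{Cs^2n},\qquad|s|\le1/4 .\tag{16}$$

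For an interval $A$, let $\bar A$ be $A$ together with its two neighbouring sites.

**Lemma 2.**

*(a) $M_A(b,a)\preceq1$. This also holds if the moduli $|\zeta_j|$ are any fixed numbers at most one.*

*(b) For $u\in A$, $M_A(b,u)M_A(u,a)\preceq M_A(b,a)$.*

*(c) There is $C_1=C_1(k,Q)$ such that $e^{-C_1|a-b|}\preceq M_A(b,a)$ whenever $A$ is an interval of at least five sites and $a\ne b$ lie in $\bar A$.*

*Proof.* (a) By (7), removing $a$ or $b$ from $A$ changes $M_A(b,a)$ by a factor $1-r'\zeta$, and $\langle|1-r'\zeta|^{-1/2}\rangle\le C$. What remains is at most one in modulus, by (6).

(b) In (7) put $\alpha=M'(b,a)$, $\beta=M'(b,u)M'(u,a)$ and $r'=M'(u,u)$. The ratio of the two sides of (b) is
$$\frac{\beta}{(1-r'\zeta_u)\,(\alpha+(\beta-r'\alpha)\zeta_u)} .$$
Since $\max(|\alpha|,|\beta-r'\alpha|)\ge|\beta|/2$, its moment of order $1/4$ is bounded. The same inequality shows that, for uniform $\zeta_u$,
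$$\langle\ln|M_A(b,a)|\rangle_{\zeta_u}\ge\ln|M'(b,u)|+\ln|M'(u,a)|-\ln2 .\tag{17}$$

(c) Join $a$ to $b$ by distinct sites $a=u_0,\dots,u_n=b$, with interior sites in $A$. If $J_1(k)\neq0$, use unit steps. If $J_1(k)=0$, then $J_2(k)$ and $J_3(k)$ are nonzero by the Bessel recursion, and we use steps $\pm2,\pm3$. For any integer $L\ge|a-b|+3$ the path can be chosen with $n\le L$ and within distance $L$ of $a$.

Let $B$ consist of the sites of $A$ within distance $2L$ of $a$, and let $O=A\setminus B$. We have $M_O=S+SD_OS+SD_OM_OD_OS$. By (a) and the decay of $S$,
$$\langle|(M_O-S)(u_{i+1},u_i)|^{1/2}\rangle\le Ce^{-L}.$$
So, outside an event of probability $CLe^{-L}$, all $|M_O(u_{i+1},u_i)|$ exceed a positive constant.

Fix such phases in $O$, and let the phases in $B$ be uniform. Apply (17) successively at $u_1,\dots,u_{n-1}$. Then use the sub-mean-value inequality to set the remaining phases in $B$ to zero. This gives
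$$\langle\ln|M_A(b,a)|\rangle_B\ge\sum_i\ln|M_O(u_{i+1},u_i)|-n\ln2\ge-CL .$$
By (16), a further drop by $C'L$ has probability at most $e^{C|B|-C'L/4}$. Returning to the given densities costs a factor $Q^{|B|}$, and $|B|\le4L+1$. For large $C_1$ we obtain ${\rm Prob}(|M_A(b,a)|\le e^{-C_1L})\le Ce^{-L/2}$ for all such $L$. This implies (c). ∎

**Lemma 3.** *Let $b-a\ge6$. For every finite interval $I$ with $a,b\in\bar I$, we have $M_I(b,a)\asymp e^{X(a,b)}$. If also $c-b\ge6$, then*
$$e^{X(a,c)}\asymp e^{X(a,b)}e^{X(b,c)} .\tag{18}$$

*Proof.* Parts (b) and (c) of Lemma 2 give
$$M_I(u,a)\preceq e^{C_1|u-b|}M_I(b,a),\qquad u\in I .\tag{19}$$
Let $A=I\cap(-\infty,b)$ and $u\ge b$. Insert (19) for $A$, Lemma 2 and the decay of $S$ into $M_A=S+SD_AM_A=S+M_AD_AS$. We obtain
$$M_A(u,a)\preceq e^{-(C_1+1)(u-b)}M_A(b,a),\qquad M_A(b,u)\preceq e^{-(C_1+1)(u-b)} .\tag{20}$$
By (5),
$$M_I(b,a)-M_A(b,a)=\sum_{u\in I\setminus A}M_I(b,u)\zeta_uM_A(u,a)=\sum_{u\in I\setminus A}M_A(b,u)\zeta_uM_I(u,a).$$
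The first sum is $\preceq M_A(b,a)$, by (20) and Lemma 2(a). The second is $\preceq M_I(b,a)$, by (19) and (20). Hence $M_I(b,a)\asymp M_A(b,a)$. The reflected argument removes the sites up to and including $a$. This proves the first claim.

Now take $I=(a,c)$ and $A=(a,b)$. Lemma 2(b) and the first claim give $e^{X(a,b)}e^{X(b,c)}\preceq e^{X(a,c)}$. Conversely,
$$M_I(c,a)=M_A(c,a)+\sum_{u\in I\setminus A}M_I(c,u)\zeta_uM_A(u,a).$$
As in (19), $M_I(c,u)\preceq e^{C_1(u-b)}M_I(c,b)$. Also $e^{-C_1(c-b)}\preceq M_I(c,b)$. By (20), the right side is $\preceq M_I(c,b)M_A(b,a)$, which proves (18). ∎

**Proposition 4.** *Let the phases be uniform, and put $X_n=X(0,n)$ for $n\ge 6$. There are $\gamma>0$ and $\sigma>0$ such that*
$$\langle X_n\rangle=-\gamma n+O(1),\qquad\sqrt{{\rm Var}X_n}=\sigma\sqrt n+O(1).$$
*The distribution function of $(X_n+\gamma n)/(\sigma\sqrt n)$ differs from $\Phi$ by $O(n^{-1/4}\ln n)$. Moreover, for any finite $A$ and any fixed moduli $|\zeta_j|\le1$,*
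$$M_A(b,a)\preceq e^{-\gamma|a-b|/2}.\tag{21}$$

*Proof.* By (18), the defect $X(a,c)-X(a,b)-X(b,c)$ has a uniformly bounded exponential moment. The variables $X(a,b)$ and $X(b,c)$ are independent. So the means $\mu_n$ and standard deviations $d_n$ obey
$$|\mu_{m+n}-\mu_m-\mu_n|\le C,\qquad\Big|d_{m+n}-\sqrt{d_m^2+d_n^2}\Big|\le C .$$
As $i\to\infty$, the sequences $2^{-i}\mu_{2^in}$ and $2^{-i/2}d_{2^in}$ converge to limits within $O(1)$ of $\mu_n$ and $d_n$. The first limit and the square of the second are additive in $n$. This gives both expansions, with $\sigma\ge0$.

To see that $\gamma>0$, consider $r_n=M_{(0,n)}(0,0)$. By the mean-value property it is a martingale, and $|r_n|\le1$. By (7) and symmetry,
$$r_{n+1}-r_n=\frac{\zeta_nM_{(0,n)}(n,0)^2}{1-\zeta_nM_{(0,n)}(n,n)},$$
so that $\langle|r_{n+1}-r_n|^2\rangle\ge\langle e^{4X_n}\rangle$. The increments are orthogonal, hence $\sum_n\langle e^{4X_n}\rangle\le1$. By Jensen's inequality $\mu_n\to-\infty$, and therefore $\gamma>0$.

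To see that $\sigma>0$, put $\rho=e^{-k\sinh(\gamma/2)}$. The even function $e^{ik\cos\phi}/(1-\rho e^{ik\cos\phi})$ has a pole at $\phi=\pi/2+i\gamma/2$. Its Fourier coefficients $m_L$ therefore satisfy $|m_L|\ge e^{-3\gamma L/4}$ for infinitely many $L>0$.

Give the phases the Poisson density centred at $\rho$, which is bounded by $Q=(1+\rho)/(1-\rho)$. By subharmonicity, the mean of $\ln|M_I(L,0)|$ is at least its value at $\zeta_j\equiv\rho$. That value tends to $\ln|m_L|$ as $I\uparrow\mathbb Z$. By Lemma 3, the mean of $X_L$ under this law is at least $-3\gamma L/4-C$ for those $L$, with $C$ independent of $L$.

Now use the Poisson density only in a block $(b,b+L)$ with $6\le b\le n-L-6$, and keep the other phases uniform. By (18), this raises the mean of $X_n$ by at least $\gamma L/4-C'$. Fix $L$ so that this is at least one. By the Cauchy–Schwarz inequality, under the uniform law the conditional mean of $X_n$ given the block has variance at least $Q^{-L}$. The centred conditional means for disjoint blocks are orthogonal, as in [17]. Hence ${\rm Var}X_n\ge(n/L-C)Q^{-L}$, and $\sigma>0$.

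For the limit law, bisect $[0,n]$ repeatedly into $q$ nearly equal blocks, with $q$ a power of two of order $\sqrt n$. Then $X_n$ is a sum of $q$ independent block variables and of defects. The $2^i$ defects of generation $i$ are independent, so their centred sum has an exponential tail on the scale $2^{i/2}$. The centred sum of all defects is thus $O(\sqrt q\ln n)$, outside probability $1/n$.

By (16), the centred block variables have third absolute moments $O((n/q)^{3/2})$. Their sum has standard deviation $\sigma\sqrt n+O(\sqrt q)$. The Berry–Esseen theorem gives a total error $O(q^{-1/2}+\sqrt{q/n}\,\ln n)=O(n^{-1/4}\ln n)$.

Finally, by subharmonicity, $\langle|M_A(b,a)|^s\rangle$ can only increase when the moduli are raised to one and $A$ is enlarged to an interval containing $a$ and $b$. For $|a-b|\ge6$, Lemma 3 and (16) with small $s$ then give (21). For smaller distances, (21) is Lemma 2(a). ∎

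*Proof of the Theorem.* The law of $\mathcal N$ has a density that does not depend on $n_0$. A nontrivial integer combination of the functions $(1-j/\mathcal N)^{-1/2}$, $j\in\Lambda'$, is analytic in the window. It is not constant, because its continuation is singular at some $\mathcal N=j$. By the Riemann–Lebesgue lemma, as $n_0\to\infty$ the phases $e^{2\pi i\nu_j}$ become independent, uniform and independent of $\mathcal N$.

In this limit the $\zeta_j$ with $j\neq0$ have uniform angles and moduli $e^{-2\pi\eta\vartheta_j}$. We use the same angles for all $\eta\ge0$. The vector $\mathbf v=(M_{\Lambda'}(j,0))$, indexed by $j=0$ and $j>N$, is a martingale in $R$ with values in the unit ball of $\ell^2$. It converges almost surely to a vector $\mathbf v_\eta$. We denote the resulting values of $r$ and $T$ by $r_\eta$ and $T_\eta$. By (21), $\varepsilon_R\to0$ in probability. Hence $\langle n_0|\psi_\lambda\rangle$ and $\|\Pi\psi_\lambda\|$ converge in distribution to the leading terms of (8) and (9), evaluated at $r_\eta$ and $T_\eta$.

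We have $1-|\zeta_j|\le2\pi\eta\vartheta_j$ and $\vartheta_j\le(1+4|j|)^{3/2}$. By (6) and (7), the part of $M_{\Lambda'}|u\rangle$ outside $\Lambda'$ has norm $\preceq1$. Combining these facts with (5), (6) and (21) gives, uniformly in $N$,
$$\|\mathbf v_\eta-\mathbf v_0\|\preceq\eta,\qquad0\le1-|r_\eta|^2-T_\eta\preceq\eta,\qquad T_\eta\preceq e^{-\gamma N},\tag{22}$$
and $T_0=1-|r_0|^2$.

Next we compare $T_0$ with $X_{N+1}$. At $\eta=0$, close channel $0$ with an auxiliary uniform phase. By (7), this multiplies $M_{\Lambda'}(j,0)$ by a factor that is $\asymp1$. Then (20) and Lemma 3 give $T\asymp e^{2X_{N+1}}$, uniformly in $R$.

The function $(1-r)^{-1/2}$ is analytic in the phases and has mean $(1-J_0(k))^{-1/2}$. Its real part is at least $|1-r|^{-1/2}/\sqrt2$. Hence $1-r\asymp1$. By Fatou's lemma,
$$T_0\asymp e^{2X_{N+1}},\qquad1-r_0\asymp1 .\tag{23}$$

At $\lambda=i\eta$ and $\eta\to0$, the leading term of (8) tends in probability to $i\pi(1+r_0)/(1-r_0)$. Therefore
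$$g_N=\frac{1-|r_0|^2}{|1-r_0|^2}=\frac{T_0}{|1-r_0|^2}.$$
By (23), both $\ln g_N$ and $\ln T_0$ differ from $2X_{N+1}$ by variables with a uniformly bounded exponential moment. Proposition 4 now gives (i) and (ii). It also gives the analogue of (ii) for $T_0$.

For (iii), put $\eta=1/(2\Theta)$ and let $\mu$ be the spectral measure of $(K-E_0)/\Delta$ in the state $|n_0\rangle$. The integrand in (3) is bounded by the Poisson integral of $\mu$. Applying (8) at $\lambda=i\eta'$ with $\eta'\ge1$ gives
$$\limsup_{n_0\to\infty}\Big\langle\int\frac{\xi^2}{\xi^2+\eta'^2}\,d\mu(\xi)\Big\rangle\le\frac C{\eta'} .$$
The averaged measures are therefore tight, and we may pass to the limit under the integral in (3). Insert (9), and use
$$\sum_{m\in\mathbb Z}|\lambda+m|^{-2}=\frac\pi\eta\,\frac{1-|\zeta_0|^2}{|1-\zeta_0|^2}.$$
Integration over one period of ${\rm Re}\,\lambda$ then yields
$$\lim_{n_0\to\infty}\langle\bar P(\Theta n_0^3)\rangle=\frac{1-e^{-4\pi\eta}}{4\pi\eta}\,\langle G\rangle,\qquad G=\frac{T_\eta}{1-e^{-4\pi\eta}|r_\eta|^2}\in[0,1].\tag{24}$$

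By (22), there is $C_2\ge 1$ such that, outside probability $C/N$, both $|\sqrt{T_\eta}-\sqrt{T_0}|$ and $1-|r_\eta|^2-T_\eta$ are at most $N^{C_2}\eta$.

Suppose first that $\eta\le N^{-2C_2-1}$. The prefactor in (24) is then $1-O(1/N)$. The denominator of $G$ lies between $\eta$ and $T_\eta+CN^{C_2}\eta$. Hence $G=1-O(1/N)$ if $T_0\ge N^{C_2+1}\eta$, and $G=O(1/N)$ if $T_0\le\eta/N$. By the limit law for $T_0$, the intermediate range has probability $O(N^{-1/4}\ln N)$. So (24) equals ${\rm Prob}(T_0>\eta)$ up to this error, and the same limit law gives (iii).

If $\eta>N^{-2C_2-1}$, then $\langle G\rangle=O(1/N)$ by the last bound in (22). The value of $\Phi$ in (iii) is then also $O(1/N)$. ∎

The main lesson is that the dependence on $n_0$ observed in [1] disappears when $n_0$ grows at fixed photon number and kick strength. The frequency alone then supplies independent phases. With the localization ratio $\ell=1/(\gamma N)$, we obtain $\langle\ln g_N\rangle=-2/\ell+O(1)$, with Gaussian fluctuations around this mean.

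Three points remain outside the theorem. First, we let $n_0\to\infty$ before $N\to\infty$, so the scaled frequency $\omega n_0^3$ grows. This high-frequency regime was explored numerically in [18], and we make no claim for the fixed window $\omega n_0^3\in[2,2.5]$ of [1]. Second, (i) and (ii) concern the energy-resolved conductance (4) rather than the unweighted-in-energy sum of [1, 2]. Third, we do not prove the expected large-$k$ relations $1/\gamma\simeq k^2/2$ and $\sigma^2\simeq\gamma$. Statement (iii) does not depend on any definition of the conductance and lends itself to experiment: the frequency-averaged yield, plotted against the logarithm of the interaction time, is an error function with centre $2\gamma N$ and width $2\sigma\sqrt N$.

**References**

[1] S. Wimberger and A. Buchleitner, *Anderson Localization in Atoms*, arXiv:nlin/0211016; J. Phys. A **34**, 7181 (2001), arXiv:nlin/0211017.

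[2] A. Buchleitner, I. Guarneri and J. Zakrzewski, Europhys. Lett. **44**, 162 (1998).

[3] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[4] G. Casati, I. Guarneri and D. L. Shepelyansky, IEEE J. Quantum Electron. **24**, 1420 (1988); Physica A **163**, 205 (1990).

[5] V. Gontis and B. Kaulakys, J. Phys. B **20**, 5051 (1987).

[6] A. Giusti-Suzor and P. Zoller, Phys. Rev. A **36**, 5178 (1987); G. Alber and P. Zoller, Phys. Rev. A **37**, 377 (1988).

[7] É. Le Page, Lecture Notes in Math. **928**, 258 (1982).

[8] A. Joye, arXiv:math-ph/0411068; E. Hamza, A. Joye and G. Stolz, arXiv:0903.0028.

[9] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[10] Y. Shi and L. Wen, arXiv:2611.18320.

[11] V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999); H. Jiang and Y. Shi, arXiv:2611.02724.

[12] J. S. Howland, Math. Ann. **207**, 315 (1974).

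[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6; NIST Digital Library of Mathematical Functions, §10.8 and §13.2.

[14] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[17] J. Wehr and M. Aizenman, J. Stat. Phys. **60**, 287 (1990).

[18] A. Schelle, D. Delande and A. Buchleitner, arXiv:0809.1082.
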